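\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\Rem}{\mathrm{Rem}}

\title{A Short Proof of the NP-Hardness of\\ $H$-Free Edge-Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Gishboliner and Honest recently proved that if a fixed graph $H$ contains a cycle, then it is NP-hard to determine how many edges must be removed from a given graph to destroy all copies of $H$. We give a short, self-contained proof of their theorem. It keeps their reduction from vertex cover, but replaces Tutte's decomposition and the analysis of separators by two counts of vertices and edges.
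\end{abstract}

\section{Introduction}\label{sec:intro}

Given graphs $G$ and $H$, let $\Rem_H(G)$ be the least size of a set $S \subseteq E(G)$ such that $G-S$ is {\em $H$-free}, that is, has no subgraph isomorphic to $H$. The complexity of computing $\Rem_H(\cdot)$ for a fixed $H$ has been studied since the early 1980s. NP-hardness was established for cycles by Yannakakis \cite{Yannakakis}, for 3-connected graphs by Watanabe, Ae and Nakamura \cite{WAN}, and for all non-bipartite graphs by Alon, Shapira and Sudakov \cite{ASS}, who asked for a full classification. Gishboliner, Levanzov and Shapira \cite{GLS} settled the case of forests: the problem is in P when every component of $H$ is a star, and it is NP-hard for all other forests. They conjectured that every remaining graph is hard, and Gishboliner and Honest \cite{GH} confirmed this.

\begin{theorem}[\cite{GH}]\label{thm:main}
If $H$ contains a cycle, then computing $\Rem_H(\cdot)$ is NP-hard.
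\end{theorem}

\noindent
Together with \cite{GLS}, this gives the following dichotomy.

\begin{corollary}[\cite{GH,GLS}]
Let $H$ have at least one edge. If $H$ is a star forest then $\Rem_H(\cdot)$ can be computed in polynomial time. For every other $H$, computing it is NP-hard.
\end{corollary}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. The reduction in \cite{GH} glues copies of $H$ along two edges $sa,sb$, in a pattern prescribed by an instance of vertex cover. The hard part is to show that this creates no unwanted copies of $H$. For 2-connected $H$, the proof in \cite{GH} finds $s,a,b$ in a leaf of Tutte's decomposition, treats cycles and 3-connected graphs separately, and compares the 2-cuts of $H$ with those of a supposed unwanted copy. Two more inductions, one for each of two constructions, deal with cut vertices, and a further reduction deals with vertices of degree 1.

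Our proof differs in two main ways. First, we take $sa,sb$ in a smallest subgraph of maximum 2-density. An unwanted copy then yields two linear equations that cannot both hold, and no case distinction is needed. Second, we handle cut vertices and pendant trees together, using a pigeonhole argument that does not depend on the reduction (Lemma \ref{lem:hanging}). The only outside results we use are the NP-hardness of vertex cover and the existence of the block tree. The resulting reduction is many-one for every $H$, so the decision version of the problem is NP-complete.

Several ingredients come from earlier work. Construction \ref{con:A} is that of \cite{GH}, whose authors point to Alon and Stav \cite{AS} for the case of cycles, and Theorem \ref{thm:2conn} is essentially their result for 2-connected graphs, with a different choice of $s,a,b$ and a different proof. We also take from \cite{GH} the idea of shrinking a counterexample to the part of $H$ that an unwanted copy actually uses, and the ideas of hanging a single copy of the rest of $H$ on a vertex and of counting copies of a block. Hanging a fixed graph on every vertex goes back at least to Lewis and Yannakakis \cite{LY}. The 2-density is a standard parameter in Ramsey theory \cite{RR}, where it is known that copies of a minimal densest subgraph overlap in a forest-like manner (see \cite[Section 6]{RRS}); Lemma \ref{lem:leaf} is a form of this fact. Section \ref{sec:main} is a small modification of a padding argument from \cite{GLS}.

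\paragraph{Paper organization:} After a preliminary lemma in Section \ref{sec:prelim}, we describe the reduction and prove its easy direction in Section \ref{sec:construction}. Sections \ref{sec:2conn}, \ref{sec:conn} and \ref{sec:main} treat 2-connected, connected and arbitrary graphs $H$, in that order.

\paragraph{Notation:} We write $v(G)$, $e(G)$ and $\tau(G)$ for the number of vertices, the number of edges and the vertex-cover number of $G$. Subgraphs need not be induced. Unions and intersections of graphs are taken on both vertices and edges, and an edge is also viewed as a graph with two vertices. A graph is {\em 2-connected} if it has at least three vertices and deleting any one vertex leaves a connected graph.

\paragraph{Declaration of Use of AI:} The new arguments and the text of this paper were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

We reduce from the following well-known restriction of vertex cover (cf.\ Poljak \cite{Poljak}).

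\begin{lemma}\label{lem:girth}
For each fixed $g \geq 1$, computing $\tau(G)$ is NP-hard on graphs $G$ of girth larger than $g$.
\end{lemma}

\begin{proof}
Computing $\tau$ on general graphs is NP-hard \cite{Karp}. Replacing an edge by a path of length 3 increases $\tau$ by exactly 1. So replacing every edge of $G$ by a path of length $2g+1$ increases $\tau$ by exactly $g \cdot e(G)$, and the new graph has girth larger than $g$.
\end{proof}

\section{The main construction}\label{sec:construction}

The reduction is a composition of two operations. In the first, $F$ is a graph with two distinguished edges $sa,sb$, which will always be clear from the context.

\begin{construction}[$A(G,F)$]\label{con:A}
Let $G$ be a graph on $[n]$. Take vertices $s',w_1,\dots,w_n$ and the {\em special edges} $s'w_1,\dots,s'w_n$. For every $ij \in E(G)$ with $i<j$, add a copy $F_{ij}$ of $F$ in which $s,a,b$ are represented by $s',w_i,w_j$, respectively, and whose other vertices are new. The resulting graph is $A(G,F)$. For $C \subseteq [n]$, put
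$$
A_C(G,F) := A(G,F) - \{s'w_i : i \in C\}.
$$
\end{construction}

Two different copies $F_e,F_{e'}$ intersect in the special edge $s'w_i$ if $e$ and $e'$ share the vertex $i$, and in the vertex $s'$ alone if $e$ and $e'$ are disjoint. If $C$ is a vertex cover of $G$, then every $F_e$ has an edge that is missing from $A_C(G,F)$. When $F^* \subseteq F$ contains $sa$ and $sb$, we regard $A_C(G,F^*)$ as a subgraph of $A_C(G,F)$ in the obvious way.

\begin{construction}[$\Gamma \circ N$]\label{con:hang}
Let $\Gamma$ be a graph and let $N$ be a graph with a distinguished vertex $z$. To form $\Gamma \circ N$, add to $\Gamma$, for every $u \in V(\Gamma)$, a copy $N_u$ of $N$ in which $z$ is represented by $u$ and whose other vertices are new.
\end{construction}

\noindent
Note that the copies $N_u$ are pairwise vertex-disjoint.

\begin{lemma}\label{lem:lower}
Let $H = F \cup N$, where $V(F) \cap V(N) = \{z\}$ and $z \neq s$. Then $B := A(G,F) \circ N$ satisfies $\Rem_H(B) \geq \tau(G)$.
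\end{lemma}

\begin{proof}
For $e \in E(G)$ put $H_e := F_e \cup N_u$, where $u$ represents $z$ in $F_e$. This is a copy of $H$, and $u \neq s'$. Therefore an edge of $B$ that lies in more than one $H_e$ is either $s'w_i$ or an edge of $N_{w_i}$ for some $i$, and then it lies only in copies $H_e$ with $i \in e$. So we can assign to each edge $f$ of $\bigcup_e H_e$ a vertex of $G$ that belongs to every $e$ with $f \in E(H_e)$. If $B-S$ is $H$-free, then $S$ contains an edge of every $H_e$, so the vertices assigned to edges of $S$ cover $G$. Hence $|S| \geq \tau(G)$.
\end{proof}

\section{2-connected graphs}\label{sec:2conn}

In this section we prove the following theorem, which we will later apply to a block of $H$.

\begin{theorem}\label{thm:2conn}
Let $M$ be a 2-connected graph and let $z \in V(M)$. Then $M$ has distinct edges $sa,sb$ with $s \neq z$ such that $A_C(G,M)$ is $M$-free for every graph $G$ of girth larger than $e(M)$ and every vertex cover $C$ of $G$.
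\end{theorem}

Not every choice of edges works. For example, if $M$ consists of two triangles sharing the edge $sa$, then triangles from different copies $M_{ij}$ can meet in a surviving special edge and form a copy of $M$. We will rule out the general form of this obstruction, and then show that there is no other.

\subsection{The structure of $M$}

Let $\alpha$ be the {\em 2-density} of $M$, namely the maximum of $\frac{e(K)-1}{v(K)-2}$ over all $K \subseteq M$ with $v(K) \geq 3$. Since $M$ contains a cycle, $\alpha > 1$. For any graph $K$, define
$$
\rho(K) := \alpha \, (v(K)-2) - (e(K)-1).
$$
Then $\rho(K) \geq 0$ for every $K \subseteq M$ with $v(K) \geq 2$. Also, for all graphs $K,K'$,
\begin{equation}\label{eq:modular}
\rho(K \cup K') + \rho(K \cap K') = \rho(K) + \rho(K').
\end{equation}

\begin{definition}
A subgraph $K \subseteq M$ is {\em tight} if $v(K) \geq 2$ and $\rho(K)=0$. Among the tight subgraphs with at least three vertices, those with the fewest vertices are called {\em atoms}.
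\end{definition}

\noindent
Every edge is tight, and atoms exist by the definition of $\alpha$.

\begin{fact}\label{fact:tight}
The following hold.
\begin{enumerate}
\item If two tight subgraphs share an edge, then their union and their intersection are tight.
\item If $K$ is a tight subgraph of an atom $L$, then $K$ is a single edge or $K=L$.
\item Every atom is 2-connected.
\end{enumerate}
\end{fact}

\begin{proof}
In Item 1, the two terms on the left of \eqref{eq:modular} are non-negative and add up to 0. In Item 2, if $v(K)=2$ then $K$ is an edge. Otherwise $v(K)=v(L)$ by minimality, and then $e(K)=e(L)$ by tightness. For Item 3, an atom $L$ that is not 2-connected can be written as $K \cup K'$, where $v(K),v(K') \geq 2$ and $K \cap K'$ is a single vertex. Then $\rho(K \cap K') = 1-\alpha$, so \eqref{eq:modular} gives $\rho(L) \geq \alpha-1>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:leaf}
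There are an atom $L$ and distinct edges $sa,sb \in E(L)$ with $s \neq z$ such that no other atom contains $sa$ or $sb$.
\end{lemma}

\begin{proof}
Consider pairs $(T,L)$ in which $T$ is tight, $L$ is an atom that shares an edge with $T$, and $L \not\subseteq T$. If $z$ lies in some atom, require also that $z \in V(T)$. Such pairs exist, since we can take $T$ to be a suitable edge of an atom. Choose one with $e(T)$ as large as possible.

By Fact \ref{fact:tight}, $T \cap L$ is a single edge, so there is a vertex $s \in V(L) \setminus V(T)$. Our requirement ensures that $s \neq z$. Let $a,b$ be two neighbors of $s$ in $L$.

Suppose that an atom $L'$ contains $sa$ or $sb$. The graph $T \cup L$ is tight, shares an edge with $L'$, and has more edges than $T$. By maximality, $L' \subseteq T \cup L$. As $L'$ is 2-connected, it has two edges at $s$, and both lie in $L$ because $s \notin V(T)$. Thus $L \cap L'$ is tight and is not a single edge. Item 2 of Fact \ref{fact:tight} now gives $L = L \cap L' = L'$.
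\end{proof}

\subsection{Proof of Theorem \ref{thm:2conn}}

Take $L,s,a,b$ from Lemma \ref{lem:leaf}, and suppose that $A_C(G,M)$ contains a copy of $M$. Let $F$ be minimal among the 2-connected graphs with $L \subseteq F \subseteq M$ for which $A_C(G,F)$ contains a copy of $F$, and let $F'$ be such a copy. We will cut $F'$ into pieces, show that these pieces and $L$ cover $F$, and then count.

The graph $F'-s'$ is connected and has at least one edge, and each of its edges lies in exactly one copy $F_e$. Let $P \subseteq G$ be formed by those edges $e$ for which $F_e$ contains an edge of $F'-s'$. Then $F' \subseteq \bigcup_{e \in E(P)} F_e$. Moreover, $P$ is connected and has at most $e(M)$ edges, so it is a tree by the girth assumption. It has at least two edges, since $F'$ cannot fit in a single $F_e$ from which an edge was deleted. Call a vertex of $P$ {\em inner} if it is not a leaf. Every edge of $P$ has an inner end.

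Let $i$ be an inner vertex, and split $P$ into two subtrees that meet only in $i$, each with at least one edge. The two corresponding unions of copies $F_e$ share only the vertices $s',w_i$. Each union contains an edge of $F'-s'$, and hence a further vertex of $F'$. So $F'-\{s',w_i\}$ is disconnected, and since $F'$ is 2-connected, it contains both $s'$ and $w_i$. This also shows that for each $e \in E(P)$, some vertex of $F'$ lies outside $F_e$.

Let $F''$ be obtained from $F'$ by adding the special edge $s'w_i$ for every inner vertex $i$ for which it is missing, and let $\mu \geq 0$ be the number of edges added. Order the edges of $P$ as $e_1,\dots,e_r$ so that every initial segment forms a tree. Put $K'_t := F'' \cap F_{e_t}$, and let $K_t$ be the subgraph of $F$ that $K'_t$ represents. By construction:
\begin{itemize}
\item[(a)] $F'' = K'_1 \cup \dots \cup K'_r$, and for $t \geq 2$ the intersection of $K'_t$ with $K'_1 \cup \dots \cup K'_{t-1}$ is a single (special) edge;
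\item[(b)] every $K_t$ contains $sa$ or $sb$.
\end{itemize}

\begin{claim}\label{claim:cover}
$F = L \cup K_1 \cup \dots \cup K_r$.
\end{claim}

\begin{proof}
Denote the right-hand side by $F^*$, so that $L \subseteq F^* \subseteq F$. The graph $F'$ lies in $A_C(G,F^*)$ and contains a copy of $F^*$. By the minimality of $F$, it suffices to prove that $F^*-x$ is connected for every $x \in V(F^*)$.

Since $L-x$ is connected, we only have to join each vertex $y \neq x$ of each $K_t$ to $L$ by a path in $F^*-x$. Write $e_t=ij$, and let $x',y'$ represent $x,y$ in $F_{ij}$. The graph $F'-x'$ is connected, so it contains a path from $y'$ to a vertex outside $F_{ij}$. This path must meet $\{s',w_i,w_j\}$, and until it first does so it runs inside $F_{ij}$. That initial segment represents a path in $K_t-x$ from $y$ to $\{s,a,b\} \subseteq V(L)$.
\end{proof}

For $1 \leq t \leq r$, let $I_t := K_t \cap (L \cup K_1 \cup \dots \cup K_{t-1})$. Let $\varphi$ be either of the functions $\rho(\cdot)$ and $v(\cdot)-2$. Both satisfy the identity \eqref{eq:modular} and vanish on a single edge. Hence (a) and Claim \ref{claim:cover} give, respectively,
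$$
\varphi(F'') = \sum_{t=1}^r \varphi(K_t)
\qquad \text{and} \qquad
\varphi(F) = \varphi(L) + \sum_{t=1}^r \varphi(K_t) - \sum_{t=1}^r \varphi(I_t).
$$
So $\sum_t \varphi(I_t) = \varphi(L) + \varphi(F'') - \varphi(F)$. As $F''$ is a copy of $F$ with $\mu$ extra edges, the two choices of $\varphi$ yield
\begin{equation}\label{eq:count}
\sum_{t=1}^r \rho(I_t) = -\mu
\qquad \text{and} \qquad
\sum_{t=1}^r \big(v(I_t)-2\big) = v(L)-2.
\end{equation}

By (b), every $I_t$ contains $sa$ or $sb$, so all summands in \eqref{eq:count} are non-negative. The first equation therefore says that $F''=F'$ and that every $I_t$ is tight. The second gives an index $t$ with $3 \leq v(I_t) \leq v(L)$. This $I_t$ is an atom containing $sa$ or $sb$, so $I_t=L$ by Lemma \ref{lem:leaf}. But then $K_t$ contains both $sa$ and $sb$. Writing $e_t=ij$, we find that both $s'w_i$ and $s'w_j$ lie in $F''=F' \subseteq A_C(G,F)$. This is impossible, because $C$ contains $i$ or $j$. \qed

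\section{Connected $H$}\label{sec:conn}

The next lemma takes care of cut vertices. Note that $\Gamma$ is an arbitrary $M$-free graph, and that $N$ may contain copies of $M$.

\begin{lemma}\label{lem:hanging}
Let $M$ be 2-connected and $N$ connected, with $V(M) \cap V(N) = \{z\}$. If $\Gamma$ is $M$-free, then $\Gamma \circ N$ is $(M \cup N)$-free.
\end{lemma}

\begin{proof}
Fix $M$, $z$ and $\Gamma$, let $N$ be a minimal counterexample, and let $F'$ be a copy of $M \cup N$ in $\Gamma \circ N$. Let $\pi$ map each $N_u$ onto $N$ in the natural way, so that all of $\Gamma$ is collapsed to the vertex $z$. Since $F'$ is connected, its image $N^* := \pi(F')$ is a connected subgraph of $N$. It contains $z$, because $F'$ is too large to fit in one $N_u$ and so must meet $\Gamma$. Now $F'$ lies in $\Gamma \circ N^*$ and contains a copy of $M \cup N^*$. By minimality $N^*=N$, so every vertex of $N$ has a preimage in $F'$.

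As $M$ is 2-connected and $\Gamma$ is $M$-free, each copy of $M$ in $F'$ lies in some $N_u$, and $\pi$ maps it to a copy of $M$ in $N$. But $F' \cong M \cup N$ contains more copies of $M$ than $N$ does, so two of them have the same image. These two lie in different graphs $N_u$, and are thus vertex-disjoint. Hence at least $v(M)$ vertices of $N$ have two or more preimages in $F'$. It follows that $v(F') \geq v(N)+v(M) > v(M \cup N)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:conn}
Theorem \ref{thm:main} holds when $H$ is connected.
\end{theorem}

\begin{proof}
Root the block tree of $H$ (see \cite[Section 3.1]{Diestel}) at any block. Since $H$ has a cycle, some block is 2-connected; let $M$ be such a block at maximum distance from the root. Let $z$ be the cut vertex of $M$ that leads towards the root, or any vertex of $M$ if $M$ is the root. Each component of $H-E(M)$ contains exactly one vertex of $M$. Let $N$ be the component containing $z$. The other components are trees, by the choice of $M$, and we let $F$ be the union of $M$ with these trees. Thus $H = F \cup N$ and $V(F) \cap V(N) = \{z\}$.

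Choose $sa,sb \in E(M)$ with $s \neq z$ as in Theorem \ref{thm:2conn}. Given a graph $G$ of girth larger than $e(M)$, construct $B := A(G,F) \circ N$ in polynomial time. By Lemma \ref{lem:girth}, it is enough to show that $\Rem_H(B)=\tau(G)$, and Lemma \ref{lem:lower} gives $\Rem_H(B) \geq \tau(G)$.

For the other inequality, let $C$ be a minimum vertex cover of $G$. By Theorem \ref{thm:2conn}, $A_C(G,M)$ is $M$-free. So is $A_C(G,F)$, which arises from it by attaching trees, each at a single vertex. By Lemma \ref{lem:hanging}, $A_C(G,F) \circ N$ has no copy of $M \cup N$, and hence none of $H$. This graph is obtained from $B$ by deleting $|C|$ edges, so $\Rem_H(B) \leq \tau(G)$.
\end{proof}

\section{Putting it all together}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Among the components of $H$ that contain a cycle, let $Q$ be one with the most edges, and suppose that exactly $k$ components of $H$ are isomorphic to $Q$. All other components are $Q$-free. By Theorem \ref{thm:conn}, it suffices to reduce the computation of $\Rem_Q(\cdot)$ to that of $\Rem_H(\cdot)$.

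Given a graph $G$, put $m := e(G)+1$. Let $W$ consist of $m$ copies of $Q$ that share one vertex, the {\em center}, and are otherwise disjoint. Every copy of $Q$ in $W$ uses the center, since deleting the center leaves components with fewer than $v(Q)$ vertices. Let $G'$ be the disjoint union of $G$, of $k-1$ copies of $W$, and of $m$ copies of each component of $H$ not isomorphic to $Q$. We show that $\Rem_H(G')=\Rem_Q(G)$.

If $S \subseteq E(G)$ and $G-S$ is $Q$-free, then every copy of $Q$ in $G'-S$ uses one of the $k-1$ centers. So $G'-S$ does not contain $k$ disjoint copies of $Q$, and is $H$-free. Hence $\Rem_H(G') \leq \Rem_Q(G) < m$.

Conversely, let $S$ be a smallest set of edges for which $G'-S$ is $H$-free. As $|S|<m$, a copy of $Q$ survives in each copy of $W$, and so does one of the $m$ copies of each of the other components of $H$. Together with a copy of $Q$ in $G-S$, these would form a copy of $H$. Therefore $G-S$ is $Q$-free, and $\Rem_Q(G) \leq |S| = \Rem_H(G')$.
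\end{proof}

\end{document}
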